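\documentclass[12pt]{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\newtheorem*{defi}{Definition}

\newcommand{\C}{\mathbf{C}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\ML}{\mathcal{M}_{\mathcal{L}}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Asynchronous families of homeomorphisms]{Unique ergodicity and
attraction for asynchronous families of homeomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Maucourant proved that a measurable family of torus rotations acts in a
uniquely ergodic way on the measures with a given marginal exactly when it is
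asynchronous, and that all these measures then equidistribute along one set of
times of density one. We replace the rotations by arbitrary homeomorphisms of a
compact metric space. The first statement extends to all skew products. For
minimal fibers, the second one holds if and only if almost every fiber is
regular almost automorphic. More precisely, we determine all sequences of times
along which every measure equidistributes, which decides when there is a global
attracting point. Finally, the characterization by orbit closures extends to
distal fibers, but fails for a family of time changes of a horocycle flow.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivations}

Let $(I,\cL)$ be a standard probability space, $(K,d)$ a compact metric space,
and $\ML$ the compact space of probability measures on $I\times K$ with first
marginal $\cL$. A \emph{section} is a measurable map $s:I\to K$. We write
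$\cD_s$ for the element of $\ML$ carried by its graph.

Suppose for a moment that $K$ is a torus and that $\cL$ has no atoms. Let
$T(x,y)=(x,y+f(x))$ and $\lambda=\cL\otimes \mathrm{Haar}$. Maucourant calls $f$
asynchronous if $(\chi\circ f)_*\cL$ has no atoms, for each character
$\chi\ne1$. His main theorem \cite[Theorem 1]{M} says that this is equivalent
to the unique ergodicity of $T$ acting on $\ML$, and also to the presence of
$\lambda$ in the orbit closure of $\cD_0$. The proof rests on convolution: if
$T^{n_i}\cD_0\to\lambda$, then $T^{n_i}\mu\to\lambda$ for all $\mu\in\ML$ at
once. He deduces that all orbits tend to $\lambda$ along one and the same set
of density one \cite[Proposition 3.3]{M}, and raises the question of when
$\lambda$ attracts them along the whole of $\Z$.

All these properties make sense for a family of nilrotations, of horocycle
maps, or of arbitrary homeomorphisms, where no convolution is available. Our
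purpose is to find out how far each of them extends. They turn out to have
very different ranges.

\subsection{Asynchronous skew products}

Let $\theta$ be an automorphism of $(I,\cL)$, and let $x\mapsto T_x$ be a
measurable map from $I$ to the group of homeomorphisms of $K$. The \emph{skew
product}
$$T(x,y)=(\theta x,T_xy)$$
acts on $\ML$ by a homeomorphism, also written $T$. When $\theta$ is the
identity, as in \cite{M}, we call $T$ a \emph{family}. The measure $\cL$ may
have atoms.

\begin{defi}
The skew product $T$ is \emph{asynchronous} if $T\times T$ has exactly one
invariant probability measure projecting to $\cL\otimes\cL$. For a family, this
means that $T_x\times T_{x'}$ is uniquely ergodic for almost every pair
$(x,x')$ (see Lemma \ref{fixed}).
\end{defi}

For a family of torus rotations this is Maucourant's condition, see Proposition
\ref{rotations}.

\begin{thm}\label{ue}
For any skew product $T$, the following conditions are equivalent.
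\begin{enumerate}
\item $T$ is asynchronous.
\item There is $\lambda\in\ML$ such that, for each $\mu\in\ML$, $T^n\mu$ tends to
$\lambda$ along a set of integers of density one, which may depend on $\mu$.
\item The action of $T$ on $\ML$ is uniquely ergodic.
\end{enumerate}
The invariant measure is then $\delta_\lambda$. For a family, the conditional
measure $\lambda^x$ is almost surely the unique invariant probability of $T_x$.
\end{thm}

This is the easy part of the paper. It has a measure-theoretic counterpart,
due to G\'orska, Lema\'nczyk and de la Rue \cite[Theorem A]{GLR} (see also
\cite{GW}): an automorphism is disjoint from all ergodic ones if and only if
almost all pairs of its ergodic components are disjoint. Asynchronicity is
similarly close to Benzoni's notion of a confined extension \cite{Ben}, and our
proof adapts the joining arguments of these works.

\subsection{Contracting sequences}

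Theorems \ref{main} and \ref{closures} concern families. The main question is
whether the times in Theorem \ref{ue} can be chosen independently of $\mu$.

\begin{defi}
A sequence of integers $(n_i)$ is \emph{contracting} if there is
$\lambda\in\ML$ such that $T^{n_i}\mu\to\lambda$ for every $\mu\in\ML$.
\end{defi}

Recall that a minimal homeomorphism is \emph{regular almost automorphic} if it
has a continuous factor map onto a minimal rotation of a compact abelian group
$Z$, such that Haar-almost every point of $Z$ has exactly one preimage. Minimal
rotations, Sturmian shifts and regular Toeplitz shifts are examples. By an
\emph{eigenvalue map} we mean a measurable map $\omega:J\to\C\setminus\{1\}$,
defined on a measurable set $J\subset I$, such that $T_x$ has a continuous
eigenfunction with eigenvalue $\omega(x)$ for every $x\in J$. Here is our main
result.

\begin{thm}\label{main}
Let $T$ be a family of minimal homeomorphisms, and $(n_i)$ any sequence of
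integers. The following conditions are equivalent.
\begin{enumerate}
\item The sequence $(n_i)$ is contracting.
\item Almost every $T_x$ is regular almost automorphic, and for some section
$s$, $T^{n_i}\cD_s$ converges to a fixed point of $T$.
\item Almost every $T_x$ is regular almost automorphic, and
$\int_J\omega^{n_i}\,d\cL\to0$ for every eigenvalue map $\omega:J\to\C\setminus\{1\}$.
\end{enumerate}
Without minimality, (1) still implies that almost every $T_x$ is uniquely
ergodic, and regular almost automorphic on the support of its invariant measure.
\end{thm}

Thus one contracting sequence, however sparse, forces the fibers to be
rotations up to an almost surely one-to-one extension. This gives the exact
range of \cite[Proposition 3.3]{M}, and answers the question of attraction, for
all minimal fibers. Recall that a measure on the circle is \emph{Rajchman} if
its Fourier coefficients tend to zero.

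\begin{cor}\label{attraction}
Let $T$ be a family of minimal homeomorphisms.
\begin{enumerate}
\item[(a)] A contracting sequence exists if and only if $T$ is asynchronous and
almost every $T_x$ is regular almost automorphic. There is then a set
$E\subset\Z$ of density one along which $T^n\mu\to\lambda$ for all $\mu\in\ML$.
\item[(b)] All orbits in $\ML$ converge to a common point as $n\to\pm\infty$ if
and only if almost every $T_x$ is regular almost automorphic and
$\omega_*(\cL|_J)$ is Rajchman for every eigenvalue map $\omega$.
\end{enumerate}
\end{cor}

The closest earlier results concern Thomine's Keplerian shear \cite{T}. For
ergodic fibers, this property amounts to $T^n\mu\to\lambda$ for those $\mu$ which
are absolutely continuous with respect to $\lambda$. Boos and Saussol
\cite{BS1} characterized it by the Rajchman property for torus bundles, with
extensions to compact Lie groups, so for tori (b) is essentially theirs.
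Keplerian shear also occurs with weakly mixing fibers \cite{BS2}. The rigidity
in Theorem \ref{main} is caused by the singular measures.

Minimality is needed for the converse part of Theorem \ref{main}. Indeed, let
every $T_x$ be the shift on the orbit closure of the indicator function of
$\{2^i:i\geq0\}$. This family is asynchronous and the supports are single
points, but $(2^i)$ is not contracting.

\subsection{Orbit closures}

By Theorem \ref{main} and Corollary \ref{attraction}, all three conditions of
\cite[Theorem 1]{M} remain equivalent for regular almost automorphic fibers,
with any graph in place of $\cD_0$. In general one graph says little: if
$(K,\eta,S)$ is mixing, $(I,\cL)=(K,\eta)$ and $T_x=S$, the graph of the
identity equidistributes. The natural substitute is to ask that $\lambda$ lie
in \emph{every} orbit closure. This follows from unique ergodicity, and one may
hope for the converse.

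\begin{thm}\label{closures}
{\rm(a)} For a family of distal homeomorphisms, the following conditions are
equivalent.
\begin{enumerate}
\item $T$ is asynchronous.
\item Some $\lambda\in\ML$ belongs to the closure of every orbit.
\item Almost every $T_x$ is uniquely ergodic, and each number $\omega\neq1$ is
an $L^2$-eigenvalue of $T_x$ only for a null set of $x$.
\end{enumerate}
{\rm(b)} There is a continuous family $(T_x)_{x\in[0,1]}$ of minimal, uniquely
ergodic homeomorphisms of a closed $3$-manifold which, for Lebesgue measure
$\cL$, satisfies (2) and (3) but not (1).
\end{thm}

We do not have a criterion for condition (2) with arbitrary fibers.

\subsection{Main examples}

\begin{cor}\label{examples}
{\rm(a)} Let $K=N/\Lambda$ be a compact nilmanifold, with $N$ connected and
simply connected, and let $T_x$ be the translation by $f(x)$, where $f:I\to N$ is
measurable. The action on $\ML$ is uniquely ergodic if and only if the
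projection of $f$ to the torus $N/[N,N]\Lambda$ is asynchronous. If $N$ is not
abelian, there is no contracting sequence.

{\rm(b)} Let $I$ be the Teichm\"uller space of a closed surface of genus at
least $2$. Identify the unit tangent bundles continuously with a fixed manifold
$K$, and let $T_x$ be the time-one map of the horocycle flow of $x$. The action
on $\ML$ is uniquely ergodic if and only if $\cL$ has no atoms. There is no
contracting sequence.
\end{cor}

\subsection{Plan of the paper}

Section \ref{space} contains preliminaries on $\ML$, and Section \ref{async}
the proof of Theorem \ref{ue}.

In Section \ref{criterion}, we show that regular almost automorphy can be read
on any decomposition of the product measure into invariant measures (Theorem
\ref{onefiber}). Combined with a Baire category argument, this gives Theorem
\ref{main} and the corollaries in Section \ref{proofmain}.

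Section \ref{orbit} is devoted to Theorem \ref{closures}.

\section{The space $\ML$}\label{space}

\subsection{Topology}

A \emph{test function} is a bounded function $F$ on $I\times K$, measurable in
$x$ and continuous in $y$. View $I$ as a Borel subset of $[0,1]$. Then $\ML$ is
a convex, compact, metrizable set of measures on $[0,1]\times K$. We have
$|\mu(F)|\le\int\|F(x,\cdot)\|_\infty\,d\cL$ for all $\mu\in\ML$, and
$C([0,1]\times K)$ is dense in $L^1(\cL;C(K))$. Hence $\mu\mapsto\mu(F)$ is
continuous for every test function, and these maps generate the topology
(compare \cite[Lemma 2.1]{M}). Since $T$ preserves the class of test functions,
it acts on $\ML$ by an affine homeomorphism. In particular it has a fixed point.

We write $\cP(K)$ for the compact space of probability measures on $K$.

\subsection{Disintegration and fixed points}

Each $\mu\in\ML$ disintegrates as $\int\delta_x\otimes\mu^x\,d\cL(x)$. We freely
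discard null subsets of $I$, so that measurable maps may be taken Borel. We use
two selection theorems \cite[\S18]{K}. Let $B\subset I\times P$ be Borel, with
$P$ Polish. By the Jankov--von Neumann Theorem, the projection of $B$ to $I$ is
measurable, and $B$ contains the graph of a measurable map defined on this
projection. By the Lusin--Novikov Theorem, if the fibers of $B$ are countable,
then $B$ is a countable union of Borel graphs.

\begin{lem}\label{fixed}
A family $T$ has only one fixed point in $\ML$ if and only if almost every
$T_x$ is uniquely ergodic.
\end{lem}

\begin{proof}
A measure $\mu$ is fixed if and only if $\mu^x$ is $T_x$-invariant for almost
every $x$. This gives one direction. The set of triples $(x,\eta,\eta')$, where
$\eta\ne\eta'$ are $T_x$-invariant probabilities, is Borel. If its projection to
$I$ has positive measure, a measurable selection allows us to modify a fixed
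point over this projection in two different ways.
\end{proof}

Applied to the family $(T_x\times T_{x'})$ over $I\times I$, the Lemma shows
that the two forms of the definition of asynchronicity agree.

\section{Asynchronous skew products}\label{async}

\subsection{Proof of $(1)\Rightarrow(3)$ in Theorem \ref{ue}}

Let $\lambda\in\ML$ be a marginal of the unique $T\times T$-invariant
probability above $\cL\otimes\cL$. As $\lambda$ is fixed, this probability is
$\lambda\otimes\lambda$. Let $m$ be an invariant probability on $\ML$. The
measure $\int\mu\otimes\mu\,dm(\mu)$ is $T\times T$-invariant and projects to
$\cL\otimes\cL$, so it equals $\lambda\otimes\lambda$. For a real test function
$F$ we get
$$\int\mu(F)\,dm(\mu)=\lambda(F),\qquad\int\mu(F)^2\,dm(\mu)=\lambda(F)^2 .$$
Thus $\mu(F)=\lambda(F)$ almost surely. Countably many $F$ separate the points
of $\ML$, so $m=\delta_\lambda$.

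\subsection{Proof of $(3)\Rightarrow(1)$}

The barycenter $\lambda$ of the invariant measure is a fixed point, so the
invariant measure is $\delta_\lambda$.

\begin{lem}\label{product}
Let $S$ be an automorphism of a standard probability space $(W,\eta)$. If $\rho$
is a $T\times S$-invariant probability on $I\times K\times W$ whose projection
to $I\times W$ is $\cL\otimes\eta$, then $\rho=\lambda\otimes\eta$.
\end{lem}

\begin{proof}
Write $\rho=\int\mu_w\otimes\delta_w\,d\eta(w)$. For almost every $w$ we have
$\mu_w\in\ML$ and $\mu_{Sw}=T\mu_w$. The law of $\mu_w$ is therefore an invariant
probability on $\ML$, and $\mu_w=\lambda$ almost surely.
\end{proof}

Let $\rho$ be a $T\times T$-invariant probability above $\cL\otimes\cL$. The
Lemma, with $(W,\eta,S)=(I,\cL,\theta)$, shows that $\rho$ projects to
$\lambda\otimes\cL$ on $(I\times K)\times I$. We may then exchange the two copies
of $I\times K$ and apply it again, with $(W,\eta,S)=(I\times K,\lambda,T)$. This
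gives $\rho=\lambda\otimes\lambda$.

Note that these two proofs apply without change to a skew product action of any
countable group.

\subsection{Proof of $(2)\Leftrightarrow(3)$}\label{dominated}

Let $G(\mu)$ be the distance from $\mu$ to $\lambda$, for some metric on $\ML$.
Convergence to $\lambda$ along a set of density one is equivalent to
$$\frac1{2N+1}\sum_{|n|\le N}G(T^n\mu)\longrightarrow0 .$$
This holds for every $\mu$ if $\delta_\lambda$ is the only invariant probability.
Conversely, if it holds for every $\mu$, dominated convergence gives
$\int G\,dm=0$ for each invariant $m$. The last assertion of Theorem \ref{ue}
follows from Lemma \ref{fixed}. \qed

The same argument, applied to $G\circ T^{n_i}$, shows that a skew product with a
contracting sequence is uniquely ergodic on $\ML$, hence asynchronous.

\subsection{The case of rotations}

\begin{prop}\label{rotations}
Let $K$ be a compact metrizable abelian group and $T_xy=y+f(x)$. Then $T$ is
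asynchronous if and only if, for each character $\chi\neq1$, the unitary
operator $V_\chi\varphi=(\chi\circ f)\cdot(\varphi\circ\theta)$ has no
eigenvector in $L^2(\cL)$. For $\theta=\mathrm{id}$, this means that
$(\chi\circ f)_*\cL$ has no atoms.
\end{prop}

\begin{proof}
The only candidate for $\lambda$ is the fixed point $\cL\otimes\mathrm{Haar}$.
For bounded $\varphi$ and $\chi\ne1$,
$$(T^n\mu)(\varphi\otimes\chi)=\int_I V_\chi^n\varphi(x)\,\mu^x(\chi)\,d\cL(x),$$
and every indicator function is of the form $x\mapsto\mu^x(\chi)$. So condition
(2) of Theorem \ref{ue} holds if and only if all matrix coefficients of all
these $V_\chi$ tend to zero in density. Wiener's Lemma concludes.
\end{proof}

\section{A criterion for regular almost automorphy}\label{criterion}

This section deals with a single homeomorphism. For $U\subset K$ open and
$\rho\in\cP(K\times K)$, put
$$\Delta_U(\rho)=\diam\supp\rho(U\times\cdot\,),$$
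the empty set having diameter zero. If $\mathcal V$ is a countable basis of
nonempty open sets of $K$, then
\begin{equation}\label{delta}
\Delta_U(\rho)=\sup\{\dist(V,V'):V,V'\in\mathcal V,\
\rho(U\times V)\,\rho(U\times V')>0\}.
\end{equation}

\begin{thm}\label{onefiber}
Let $S$ be a homeomorphism of $K$ and $\eta$ an ergodic invariant probability.
Let $\Theta$ be a probability on the set of $S\times S$-invariant elements of
$\cP(K\times K)$, with barycenter $\eta\otimes\eta$. Assume that
$$\inf\Big\{\int\Delta_U\,d\Theta:\ U\text{ open},\ \eta(U)>0\Big\}=0 .$$
Then the restriction of $S$ to $\supp\eta$ is minimal and regular almost
automorphic.
\end{thm}

This should be compared with the theorem of Garc\'\i a-Ramos, J\"ager and Ye
\cite{GJY}: a minimal system is regular almost automorphic if and only if the
Ces\`aro averages of $\diam S^nU$ are small for small balls $U$. Their result
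suggested the conclusion, but we cannot apply it, since a contracting sequence
may have density zero.

\subsection{Reduction step}

Let $p:K\to Z$ be the measurable factor map onto the Kronecker factor of
$(K,\eta,S)$, a minimal rotation $R$ of a compact metrizable abelian group $Z$.
Haar measure is written $dw$ or $|\cdot|$. Let $\eta=\int\eta_w\,dw$ be the
disintegration over $p$. The $S\times S$-invariant functions in
$L^2(\eta\otimes\eta)$ are the functions of $p(y')-p(y)$ (see e.g. \cite{G2}).
So the ergodic decomposition of $\eta\otimes\eta$ is
$$\eta\otimes\eta=\int_Z\rho_z\,dz,\qquad
\rho_z=\int_Z\eta_w\otimes\eta_{w+z}\,dw .$$

\begin{lem}\label{reduction}
For every open set $U$, $\int_Z\Delta_U(\rho_z)\,dz\le\int\Delta_U\,d\Theta$.
\end{lem}

\begin{proof}
For an invariant $\rho$, let $\kappa_\rho$ be the law of its ergodic components.
If $\rho(U\times V)=0$, the same holds for $\kappa_\rho$-almost every component.
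By \eqref{delta}, $\int\Delta_U\,d\kappa_\rho\le\Delta_U(\rho)$. Now
$\int\kappa_\rho\,d\Theta(\rho)$ is carried by ergodic measures and has
barycenter $\eta\otimes\eta$. By uniqueness of the ergodic decomposition, it is
the law of $\rho_z$. It remains to integrate the inequality.
\end{proof}

\subsection{The closure of the graph of $p$}

Let $\xi=\int\delta_w\otimes\eta_w\,dw$ be the image of $\eta$ by
$y\mapsto(p(y),y)$, and let $X\subset Z\times K$ be its support. This compact set
is $R\times S$-invariant, and projects onto $Z$ and onto $\supp\eta$. Let
$X_w\subset K$ be its fiber above $w$.

\begin{lem}\label{fibers}
If $U$ is open and $\eta(U)>0$, then
$$\int_Z\diam X_w\,dw\le4\int_Z\Delta_U(\rho_z)\,dz .$$
\end{lem}

\begin{proof}
The set $A=\{w:\eta_w(U)>0\}$ has positive measure. Let $C_z$ be the support of
$$\rho_z(U\times\cdot\,)=\int_A\eta_w(U)\,\eta_{w+z}\,dw .$$
For each $z$, we have $\eta_{w+z}(C_z)=1$ for almost every $w\in A$. The set
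$\{(z,y):y\in C_z\}$ is Borel, so Fubini's Theorem provides a set $Z_0$ of full
measure such that, for $w\in Z_0$,
\begin{equation}\label{inclusion}
\supp\eta_w\subset C_z\quad\text{for almost every }z\in w-A .
\end{equation}
By continuity of translations in $L^1(Z)$, there is a neighborhood $O$ of $0$
such that $|(w-A)\cap(w'-A)|\ge|A|/2$ whenever $w'\in w+O$. Take $w\in Z_0$ and
$w'\in Z_0\cap(w+O)$. By \eqref{inclusion}, for almost every $z$ in this
intersection, $C_z$ contains the supports of both $\eta_w$ and $\eta_{w'}$.
Averaging over these $z$,
$$\diam(\supp\eta_w\cup\supp\eta_{w'})\le
D(w):=\frac2{|A|}\int_{w-A}\Delta_U(\rho_z)\,dz .$$
The bound does not depend on $w'$. The set
$\{(w',y):w'\in Z_0,\ y\in\supp\eta_{w'}\}$ has full $\xi$-measure, so its
closure contains $X$. Hence, for $w\in Z_0$, each point of $X_w$ is within
distance $D(w)$ of each point of $\supp\eta_w$, and $\diam X_w\le2D(w)$.
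Finally, $\int D(w)\,dw=2\int\Delta_U(\rho_z)\,dz$.
\end{proof}

\subsection{Conclusion of the proof of Theorem \ref{onefiber}}

By Lemmas \ref{reduction} and \ref{fibers}, $X_w$ is a single point for almost
every $w$. Therefore $\xi$ is the only probability on $X$ projecting to Haar
measure. So $X$ is uniquely ergodic, with a measure of full support, and hence
minimal.

We claim that the projection $X\to\supp\eta$ is injective. Suppose that $(w,y)$
and $(w+v,y)$ are in $X$. The translate of $X$ by $v$ in the first coordinate is
a minimal set meeting $X$, so it equals $X$. By uniqueness, this translation
preserves $\xi$. But $\xi$ is carried by the graph of $p$, which is disjoint
from its translate unless $v=0$. This proves the claim.

Thus $X$ is the graph of a continuous factor map $\supp\eta\to Z$. Its fibers
are the sets $X_w$, and almost all of them are points. \qed

\section{Proof of Theorem \ref{main}}\label{proofmain}

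In the first two subsections, $T$ is any family with a contracting sequence
$(n_i)$, and minimality is not assumed. By Section \ref{dominated}, almost every
$T_x$ is uniquely ergodic, with invariant measure $\lambda^x$. Put
$K_x=\supp\lambda^x$. The set $\{(x,y):y\in K_x\}$ is Borel.

\subsection{A Baire category argument}

\begin{lem}\label{baire}
For every $\epsilon>0$, there are $r>0$ and a section $s$ with $s(x)\in K_x$,
such that the sets $B_x=\{y\in K_x:d(y,s(x))\le r\}$ satisfy
$$\limsup_{i\to\infty}\int_I\diam(T_x^{n_i}B_x)\,d\cL(x)\le\epsilon .$$
\end{lem}

\begin{proof}
Let $g_1,\dots,g_q$ be the distance functions to the points of a finite
$\epsilon/4$-dense subset of $K$. For every nonempty compact $C\subset K$,
\begin{equation}\label{net}
\diam C\le\frac\epsilon2+\sum_{l=1}^q\big(\max_Cg_l-\min_Cg_l\big).
\end{equation}
Let $\Sigma$ be the set of sections with $s(x)\in K_x$, modulo null sets. It is
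nonempty, and complete for the distance $\int d(s(x),s'(x))\,d\cL$. The sets
$$\Sigma_N=\Big\{s\in\Sigma:\Big|\int_Ig_l(T_x^{n_i}s(x))\,d\cL-
\lambda(1\otimes g_l)\Big|\le\frac{\epsilon}{4q}
\text{ for all }i\ge N,\ l\le q\Big\}$$
are closed. They cover $\Sigma$, because $T^{n_i}\cD_s\to\lambda$ for each $s$.
By Baire's Theorem, some $\Sigma_N$ contains a closed ball. Let $s$ be its
center and $r>0$ its radius.

Fix $i\ge N$ and $l\le q$. Select measurably points $s^+(x),s^-(x)\in B_x$ where
$g_l\circ T_x^{n_i}$ attains its maximum and its minimum on $B_x$. Both sections
lie in the ball, hence in $\Sigma_N$, so
$$\int_I\big(\max_{T_x^{n_i}B_x}g_l-\min_{T_x^{n_i}B_x}g_l\big)\,d\cL(x)
\le\frac\epsilon{2q}.$$
Summing over $l$ and using \eqref{net} gives the result.
\end{proof}

\subsection{The fibers are regular almost automorphic}\label{necessity}

Let $\rho_{x,n}$ be the image of $\lambda^x$ by $y\mapsto(y,T_x^ny)$. The map
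$x\mapsto\rho_{x,n_i}$ is a section with values in the compact metric space
$P=\cP(K\times K)$. Let $\Theta_i$ be its graph measure on $I\times P$. By Section
\ref{space}, applied to $P$, we may pass to a subsequence and assume that
$\Theta_i$ converges to some $\Theta=\int\delta_x\otimes\Theta^x\,d\cL$.

\begin{lem}\label{limit}
For almost every $x$, the triple $(T_x,\lambda^x,\Theta^x)$ satisfies the
hypotheses of Theorem \ref{onefiber}.
\end{lem}

\begin{proof}
For $G\in C(K\times K)$, the test function
$(x,\rho)\mapsto|\rho(G\circ(T_x\times T_x))-\rho(G)|$ has integral zero for each
$\Theta_i$, hence for $\Theta$. So $\Theta^x$ is carried by invariant measures,
for almost every $x$.

Next, let $g,g'\in C(K)$ with $g>0$, and let $\varphi$ be bounded and measurable
on $I$. Define $\mu\in\ML$ by $\mu^x=g\lambda^x/\lambda^x(g)$, and let
$F(x,y)=\varphi(x)\lambda^x(g)g'(y)$. Then
$$\int\varphi(x)\rho(g\otimes g')\,d\Theta_i(x,\rho)=(T^{n_i}\mu)(F)
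\longrightarrow\int_I\varphi(x)\lambda^x(g)\lambda^x(g')\,d\cL(x).$$
Letting $g,g'$ run through countable dense sets, we find that $\Theta^x$ has
barycenter $\lambda^x\otimes\lambda^x$, for almost every $x$.

Finally, fix $\epsilon>0$ and take $s,r,B_x$ from Lemma \ref{baire}. Let $U_x$ be
the open ball in $K$ of center $s(x)$ and radius $r$. Since $s(x)\in K_x$, we have
$\lambda^x(U_x)>0$. Put $u_x(y)=\max(0,r-d(y,s(x)))$, and for $V\in\mathcal V$
choose a continuous $g_V\ge0$ with $\{g_V>0\}=V$. By \eqref{delta},
$\Delta_{U_x}(\rho)$ is the supremum of the countably many test functions
$$(x,\rho)\mapsto\dist(V,V')\,
\min\big(1,\ k\,\rho(u_x\otimes g_V)\,\rho(u_x\otimes g_{V'})\big),$$
where $V,V'\in\mathcal V$ and $k\geq1$. It is thus an increasing limit of test
functions, so its integral is lower semicontinuous in the measure. Moreover,
$\rho_{x,n}(U_x\times\cdot\,)$ is carried by the compact set $T_x^nB_x$. Hence
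$$\int\Delta_{U_x}(\rho)\,d\Theta(x,\rho)\le
\liminf_{i\to\infty}\int_I\Delta_{U_x}(\rho_{x,n_i})\,d\cL(x)\le\epsilon .$$
Let $U_{x,k}$ be the balls obtained for $\epsilon=2^{-k}$. The series
$\sum_k\int\Delta_{U_{x,k}}\,d\Theta^x$ is integrable in $x$, so its terms tend to
zero for almost every $x$.
\end{proof}

By Theorem \ref{onefiber}, almost every $T_x$ is regular almost automorphic on
$K_x$. This proves the last assertion of Theorem \ref{main}. In the minimal case
$K_x=K$, and we obtain $(1)\Rightarrow(2)$.

\subsection{Proof of $(2)\Rightarrow(3)$}

From now on the $T_x$ are minimal. Fix $y_0\in K$, and consider the Borel set of
pairs $(x,e)\in I\times C(K)$ such that
$$|e|=1,\qquad e(y_0)=1,\qquad e\circ T_x=e(T_xy_0)\,e .$$
By minimality, each continuous eigenfunction of $T_x$ is a multiple of such an
$e$, and distinct $e$ have distinct eigenvalues. They are therefore orthogonal
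for any invariant probability, and at uniform distance at least $\sqrt2$ from
one another. As $C(K)$ is separable, the fibers of our Borel set are countable.
They contain the constant $1$. The Lusin--Novikov Theorem provides test
functions $e_1,e_2,\dots$ such that the $e_k(x,\cdot)$ list the fiber above $x$,
possibly with repetitions. Let $\omega_k(x)$ be the corresponding eigenvalues.

Let $\omega$ be an eigenvalue map defined on $J$. For $x\in J$, let $k(x)$ be the
least $k$ with $\omega_k(x)=\omega(x)$. With $s$ as in (2), put
$$F(x,y)=e_{k(x)}(x,y)\,\overline{e_{k(x)}(x,s(x))}\quad\text{for }x\in J,$$
and $F=0$ elsewhere. Then $(T^n\cD_s)(F)=\int_J\omega^n\,d\cL$. Since
$\omega\neq1$, the integral of $F$ vanishes for every fixed point of $T$. This
gives (3).

\subsection{Proof of $(3)\Rightarrow(1)$}

Let $J_k=\{\omega_k\ne1\}$. The restriction of $\omega_k$ to any measurable subset
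of $J_k$ is an eigenvalue map. By approximation with simple functions,
$\int_{J_k}\varphi\,\omega_k^{n_i}\,d\cL\to0$ for every bounded measurable
$\varphi$.

Let $\mu\in\ML$, and let $\nu$ be a cluster point of $(T^{n_i}\mu)$. For
measurable $J\subset J_k$,
$$(T^{n_i}\mu)(1_Je_k)=
\int_J\mu^x(e_k(x,\cdot))\,\omega_k(x)^{n_i}\,d\cL(x)\longrightarrow0 .$$
So, for almost every $x$, $\nu^x$ annihilates all nonconstant continuous
eigenfunctions of $T_x$. Let $\pi_x:K\to Z_x$ be an almost surely one-to-one
factor map onto a rotation. The nontrivial characters of $Z_x$ lift to such
eigenfunctions, so $(\pi_x)_*\nu^x$ is the Haar measure. Since almost every point
of $Z_x$ has one preimage, only one probability on $K$ projects to Haar measure.
If $\lambda$ is a fixed point of $T$, then $\lambda^x$ also projects to Haar
measure. Hence $\nu=\lambda$, and $T^{n_i}\mu\to\lambda$. \qed

\subsection{Proof of the corollaries}

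\begin{proof}[Proof of Corollary \ref{attraction}]
The conditions in (a) are necessary, by Section \ref{dominated} and Theorem
\ref{main}. If they hold, pick any section $s$. By Theorem \ref{ue},
$T^n\cD_s\to\lambda$ along a set $E$ of density one. By Theorem \ref{main}, an
enumeration of $E$ is contracting. For (b), apply Theorem \ref{main} to an
enumeration of $\Z$.
\end{proof}

We need the following standard remark.

\begin{lem}\label{timeone}
Let $(h_t)$ be a continuous flow on $K$ with a unique invariant probability
$\eta$. If $\eta$ is ergodic for $h_1$, then $h_1$ is uniquely ergodic.
\end{lem}

\begin{proof}
If $\rho$ is $h_1$-invariant, then $\int_0^1(h_t)_*\rho\,dt=\eta$. By extremality,
$(h_t)_*\rho=\eta$ for almost every $t$, so $\rho=\eta$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{examples}]
(a) A translation of $N/\Lambda$ is distal, and it is uniquely ergodic if and only
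if the induced rotation of $N/[N,N]\Lambda$ is (see \cite{L}). Apply this to
$N\times N$, and use Theorem \ref{ue} and Proposition \ref{rotations}. This gives
the first claim.

Suppose there is a contracting sequence. Then almost every $T_x$ is regular
almost automorphic on the support of its invariant measure, which is all of
$K$. Two points in the same fiber of $\pi_x:K\to Z_x$ are proximal, because the
orbit of their image accumulates on a point with one preimage. By distality,
$\pi_x$ is a homeomorphism. So $\Lambda$ is the fundamental group of a
topological group. It is therefore abelian, and so is $N$.

(b) The horocycle flow of a cocompact lattice $\Gamma\subset\mathrm{PSL}(2,\R)$
is mixing, and uniquely ergodic \cite{F2}. By Ratner \cite{R}, the flows of
$\Gamma$ and $\Gamma'$ are disjoint unless a conjugate of $\Gamma'$ is
commensurable with $\Gamma$. For fixed $\Gamma$, the exceptional points of $I$ are
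given by homomorphisms from the surface group into the commensurator of
$\Gamma$, which is countable. So there are countably many of them. If $\cL$ has
no atoms, almost every product flow is thus uniquely ergodic, and $T$ is
asynchronous by Lemma \ref{timeone}. If $\cL$ has an atom $x$, then $T$ is not
asynchronous, since $T_x\times T_x$ is not uniquely ergodic. Finally, a regular
almost automorphic map has discrete spectrum, whereas $T_x$ is mixing.
\end{proof}

\section{Orbit closures}\label{orbit}

\subsection{Distal fibers}

We prove Theorem \ref{closures}(a). The implication $(1)\Rightarrow(2)$ is
contained in Theorem \ref{ue}.

Assume (2). Then $\lambda$ is the only fixed point, so almost every $T_x$ is
uniquely ergodic. Let $\omega\neq1$ have modulus one. For $g\in C(K)$, the limit
$$e_g=\lim_{N\to\infty}\frac1N\sum_{n=0}^{N-1}\omega^{-n}(1\otimes g)\circ T^n$$
exists $\lambda$-almost everywhere. It is bounded, satisfies
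$e_g\circ T=\omega e_g$, and $e_g(x,\cdot)$ is the projection of $g$ to the
$\omega$-eigenspace of $T_x$ in $L^2(\lambda^x)$. Suppose that (3) fails for
$\omega$. By separability of $C(K)$, some $e_g$ is nonzero. Choose a multiple $e$
of it with $|e|\le1$ and $\mathrm{Re}\,e\neq0$. Since $e$ has integral zero on
almost every fiber, the measures
$$\mu_\zeta=(1+\mathrm{Re}(\zeta e))\,\lambda,\qquad
\zeta\in\overline{\{\omega^n:n\in\Z\}},$$
belong to $\ML$. They depend continuously on $\zeta$, and
$T\mu_\zeta=\mu_{\zeta/\omega}$, so they form a minimal set. It contains
$\mu_1\ne\lambda$, and hence does not contain the fixed point $\lambda$. This
contradicts (2).

Assume (3). By a theorem of Berg \cite{B1,B2} (see also \cite[Theorem 1.1]{MRR}),
a distal homeomorphism with an ergodic measure is disjoint from every ergodic
system with which it shares no $L^2$-eigenvalue other than $1$. Fix $x'$ with
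$T_{x'}$ uniquely ergodic. It has countably many eigenvalues, so it is disjoint
from $T_x$ for almost every $x$. A product of two disjoint uniquely ergodic
systems is uniquely ergodic, and Fubini's Theorem gives (1). \qed

\subsection{A family of time changes}

We turn to Theorem \ref{closures}(b). Let $\Gamma\subset\mathrm{PSL}(2,\R)$ be a
cocompact lattice equal to its commensurator. By Margulis' criterion
\cite[Chapter IX]{Mg}, the commensurator of any nonarithmetic cocompact lattice
will do. Let $(h_t)$ be the horocycle flow on $K=\mathrm{PSL}(2,\R)/\Gamma$, and
$\eta$ its unique invariant probability. There are no periodic orbits.

By Ratner \cite{R}, this flow has minimal self-joinings of all orders: each
ergodic joining of finitely many copies is, up to the order of the coordinates,
a product of images of $\eta$ by maps $y\mapsto(h_{t_1}y,\dots,h_{t_l}y)$. By
disintegration, ergodic decomposition and unique ergodicity, this implies:

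\begin{itemize}
\item[(R)] Let $W$ be a standard Borel space and $\rho$ a finite measure on
$W\times K^k$, invariant under all $\mathrm{id}\times h_t\times\dots\times h_t$.
If the $k$ coordinates lie $\rho$-almost everywhere on pairwise distinct orbits,
then $\rho$ is the product of its marginal on $W$ with $\eta^{\otimes k}$.
\end{itemize}

As in \cite{F1}, we use a continuous coboundary with an unbounded transfer
function. For $k\ge1$, choose a smooth $b_k\ge0$ on $K$ such that
$$\max b_k>k,\qquad|\dot b_k|\le2^{-k-1},\qquad\int b_k\,d\eta\le2^{-k},$$
where the dot is the derivative along the flow. A bump function on a
sufficiently long, and then sufficiently thin, flow box has these properties.
Put $b=\sum b_k$ and $\tau=\sum\dot b_k$. The function $\tau$ is continuous, with
$|\tau|\le1/2$ and $\int\tau\,d\eta=0$. The set $K^*=\{b<\infty\}$ is invariant and
of full measure, $\eta(b>k)>0$ for all $k$, and
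\begin{equation}\label{cob}
b(h_ty)-b(y)=\int_0^t\tau(h_vy)\,dv\qquad(y\in K^*).
\end{equation}

Let $I=[0,1]$ with Lebesgue measure. For $x\in I$, define a flow $(h^x_t)$ by
$$h^x_{t'}y=h_ty,\qquad\text{where }t'=t+x\int_0^t\tau(h_vy)\,dv .$$
This time change is jointly continuous in $(x,t',y)$. By the usual
correspondence between invariant measures of a flow and of a time change, its
only invariant probability is $\lambda^x=(1+x\tau)\eta$. We set $T_x=h^x_1$ and
$\lambda=\int\delta_x\otimes\lambda^x\,dx$.

By \eqref{cob}, the Borel map $\psi_x(y)=h_{xb(y)}y$ is a bijection of each orbit
in $K^*$, and $\psi_x\circ h^x_t=h_t\circ\psi_x$. By unique ergodicity it sends
$\lambda^x$ to $\eta$. Let $\phi_x$ be its inverse. All the systems
$(K,\lambda^x,T_x)$ are thus isomorphic to the mixing system $(K,\eta,h_1)$. By
Lemma \ref{timeone} they are uniquely ergodic, and they are minimal as
$\lambda^x$ has full support. So (3) holds. No two of them are disjoint, so (1)
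fails. It remains to prove (2).

\begin{lem}\label{spread}
If $w\in K^*$ varies so that $b(w)\to\infty$, the graph measure of the section
$x\mapsto\phi_x(w)$ tends to $\lambda$.
\end{lem}

\begin{proof}
Put $\beta=b(w)$ and $y_u=h_{-u\beta}w$ for $0\le u\le3/2$. By \eqref{cob},
$$B(u):=b(y_u)/\beta=1-\int_0^u\tau(y_v)\,dv,$$
and by unique ergodicity $B\to1$ uniformly as $\beta\to\infty$. Let
$x(u)=u/B(u)$. Then $\psi_{x(u)}(y_u)=w$ as long as $x(u)\le1$, and uniformly in
$u$,
$$x(u)=u+o(1),\qquad x'(u)=1+u\tau(y_u)+o(1).$$
So, for large $\beta$, $u\mapsto x(u)$ is a diffeomorphism from an interval
$[0,1+o(1)]$ onto $[0,1]$. For $F$ continuous on $I\times K$, this change of
variable gives
$$\int_0^1F(x,\phi_x(w))\,dx=\int_0^1F(u,y_u)(1+u\tau(y_u))\,du+o(1).$$
As $u$ runs through any fixed subinterval, $y_u$ describes an orbit segment of
length tending to infinity, which equidistributes towards $\eta$. The right-hand
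side therefore tends to $\iint F(u,y)(1+u\tau(y))\,d\eta(y)\,du=\lambda(F)$.
\end{proof}

\subsection{Invariant measures for the constant family}

The next Lemma is a version with parameters of the description of quasi-factors
of systems with minimal self-joinings, see \cite{G1,JR}.

\begin{lem}\label{structure}
Let $\nu$ be a random element of $\ML$ whose law is invariant and ergodic under
the flow $\mathrm{id}\times h_t$. Then, on an enlarged probability space, almost
surely
$$\nu=a_0\otimes\eta+\sum_{j\ge1}\int_{I\times\R}\delta_{(x,h_tw_j)}\,da_j(x,t).$$
Here $a_0$ is a fixed measure on $I$, the $a_j$ for $j\geq1$ are random finite
measures on $I\times\R$, and the $w_j$ are independent points of law $\eta$,
independent of $(a_j)_{j\ge1}$.
\end{lem}

\begin{proof}
Write $\nu=\nu_0+\nu_1$, where $\nu_1$ is the restriction of $\nu$ to the set of
$(x,y)$ such that $\nu(I\times h_\R y)>0$. This decomposition is measurable and
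equivariant. By ergodicity, the marginal $a_0$ of $\nu_0$ on $I$ is almost surely
constant. The expectations of $\nu_0$ and of $\nu_0\otimes\nu_0$ are invariant
measures, and the second gives no mass to pairs lying on the same orbit. By (R),
they equal $a_0\otimes\eta$ and $(a_0\otimes\eta)^{\otimes2}$. So $\nu_0(F)$ has
variance zero for each test function $F$, and $\nu_0=a_0\otimes\eta$.

Given $\nu$, draw independent points $y_1,y_2,\dots$ according to its marginal on
$K$. Independently of all this, draw independent points $y'_1,y'_2,\dots$ of law
$\eta$. If $y_j$ is not on the orbit of any $y_l$ with $l<j$, put $w_j=y_j$, and
let $a_j$ be the pullback of $\nu$ by the injective map $(x,t)\mapsto(x,h_ty_j)$.
Otherwise put $w_j=y_j'$ and $a_j=0$. Almost surely, every orbit of positive mass
contains some $y_j$, so the sum in the statement is $\nu_1$.

The joint law of $(\nu,(y_j),(y_j'))$ is invariant under the diagonal flow. This
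flow fixes each $a_j$, and moves each $w_j$ by $h_t$. The $w_j$ lie almost surely
on pairwise distinct orbits, since orbits are $\eta$-null. The independence
claims now follow from (R), with $W$ the space of sequences $(a_j)$.
\end{proof}

\subsection{Conclusion of the proof of Theorem \ref{closures}}

Let $(H_t)$ be the continuous flow induced on $\ML$ by $(x,y)\mapsto(x,h_t^xy)$,
so that $H_1=T$. Its only fixed point is $\lambda$. Let $\mathcal N$ be the
closure of a $T$-orbit, and $\mathcal N'=\bigcup_{0\le t\le1}H_t\mathcal N$. It is
enough to show that $\lambda\in\mathcal N'$.

The set $\mathcal N'$ is compact and invariant under $(H_t)$, so it carries an
ergodic invariant probability $m$. The barycenter of $m$ is $\lambda$, hence
$m$-almost every $\mu$ is carried by $I\times K^*$. Lemma \ref{structure} applies
to the image of $\mu$ by $(x,y)\mapsto(x,\psi_x(y))$. Coming back by $\phi_x$ and
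using Fubini's Theorem, we can fix measures $a_0,a_1,\dots$, whose marginals on
$I$ add up to $\cL$, such that
$$\mu_{\mathbf w}=\int_I\delta_x\otimes\lambda^x\,da_0(x)+
\sum_{j\ge1}\int_{I\times\R}\delta_{(x,\,h_t^x\phi_x(w_j))}\,da_j(x,t)$$
belongs to $\mathcal N'$ for almost every sequence $\mathbf w=(w_j)$ of points of
$K^*$, with respect to the product of copies of $\eta$. Since $\eta(b>k)>0$, we
can choose for each $k$ such a sequence $\mathbf w^k$ with $b(w_j^k)>k$ for all
$j\le k$.

For $j\geq1$, write $a_j=\int\delta_x\otimes a_j^x\,dx$, where the measures $a_j^x$
on $\R$ have mass at most $1$. Let $F$ be continuous on $I\times K$. Then
$F_j(x,y)=\int F(x,h_t^xy)\,da_j^x(t)$ is a test function. The $j$-th term of
$\mu_{\mathbf w^k}(F)$ is $\int_IF_j(x,\phi_x(w_j^k))\,dx$. By Lemma \ref{spread},
it tends as $k\to\infty$ to
$$\lambda(F_j)=\int_{I\times\R}\lambda^x(F(x,\cdot))\,da_j(x,t).$$
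The masses of the $a_j$ are summable, so we may sum these limits. As the
marginals add up to $\cL$, we obtain $\mu_{\mathbf w^k}(F)\to\lambda(F)$. Hence
$\lambda\in\mathcal N'$. \qed

\end{document}
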